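\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}[thm]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Simple eigenvalues, even maps and a short proof of $\mu\le\sigma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalu\v{z}a and Tancer proved that the Colin de Verdi\`ere number $\mu(G)$ of a
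graph never exceeds the topological parameter $\sigma(G)$ of van der Holst and
Pendavingh. Most of their proof deals with null vectors whose positive support
is disconnected. We give a short proof that never examines such vectors.

The Strong Arnold hypothesis lets us split the zero eigenvalue of an optimal
matrix, in a way that depends continuously on a direction in its kernel. The
second eigenvectors of the perturbed matrices are parametrized by a sphere of
dimension $\mu(G)-1$, and their positive supports are connected because their
eigenvalues are simple. Borsuk's theorem on antipodal maps then gives the
inequality.
\end{abstract}

\section{Introduction}

The parameter $\mu(G)$ of Colin de Verdi\`ere~\cite{CdV90} is the largest
multiplicity of the second eigenvalue of a discrete Schr\"odinger operator on a
graph $G$, subject to a nondegeneracy condition called the Strong Arnold
hypothesis. Its small values have a topological meaning. The inequalities
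$\mu\le1$, $\mu\le2$ and $\mu\le3$ describe subgraphs of paths, outerplanar
graphs and planar graphs~\cite{CdV90}, and $\mu\le4$ describes linklessly
embeddable graphs~\cite{LS98}. See~\cite{HLS99} for a survey.

Van der Holst and Pendavingh~\cite{HP09} found a topological parameter that
describes the same four classes. They let $\sigma(G)$ be the least $k\ge0$ for
which all CW-complexes with $1$-skeleton $G$ have an \emph{even map} into
$\R^k$. Informally, this is a map in general position under which disjoint cells
of complementary dimensions cross an even number of times; the definition is in
Subsection~\ref{ss:top}. They obtained the bound $\mu(G)\le\sigma(G)+2$ and
conjectured that the additive constant can be dropped. Kalu\v{z}a and Tancer
proved this.

\begin{thm}[{\cite[Thm.~1]{KT22}}]\label{t:main}
Every graph $G$ satisfies $\mu(G)\le\sigma(G)$.
\end{thm}

We give a short proof of Theorem~\ref{t:main} from the definitions of the two
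parameters. Besides basic linear algebra and homology, it uses three textbook
results: the Perron--Frobenius theorem, cellular approximation, and Borsuk's
theorem that an antipodal self-map of a sphere has odd degree.

\paragraph{Overview of the proof.}
The earlier arguments~\cite{LS98,HP09,KT22} have a common plan, which we keep.
Take a matrix $M$ attaining $\mu(G)$, and map the unit sphere of $\ker M$ to a
complex built on $G$, sending $x$ into the part spanned by
$\supp_+(x)=\{v:x_v>0\}$. Opposite points then land in disjoint parts, and a
theorem of Borsuk--Ulam type applies.

The plan works if all the sets $\supp_+(x)$ are connected. Unfortunately
$\ker M$ may contain \emph{broken} vectors, for which this fails. Lov\'asz and
Schrijver~\cite{LS98} handle them using the structure of linklessly embeddable
graphs. For general graphs, Kalu\v{z}a and Tancer determine how the broken
vectors sit in the fan of sign patterns of $\ker M$. They then build a polytope
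refining this fan by stellar and barycentric subdivisions, and route its edges
through $G$ by a case analysis. Theirs is the only previous proof of
Theorem~\ref{t:main} known to us.

Our observation is that the sphere need not lie in the kernel of one matrix. For
each unit vector $x\in\ker M$ we perturb $M$ so that the zero eigenvalue moves
down in the direction of $x$ and up in the directions orthogonal to $x$. The
Strong Arnold hypothesis says that this can be done without changing the
underlying graph. The second eigenvalue becomes simple, and an eigenvector of a
simple second eigenvalue is never broken. We replace $x$ by this eigenvector.
An explicit formula then gives the map to the complex, so the fan and the
polytope are not needed either.

The ingredients are known; our contribution is their combination in
Proposition~\ref{p:mu}. Lemma~\ref{l:simple} is a special case of a lemma of van
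der Holst~\cite{Hol95}. Lemma~\ref{l:forms} is a standard form of the
transversality behind the Strong Arnold
hypothesis~\cite{Arn72,CdV90,HLS99}; see also Godsil's perturbative treatment
of $\mu$~\cite{God}. The topology of eigenvectors in families of matrices is a
classical subject~\cite{Arn72,FRS84}, and multiple eigenvalues are also split
by perturbation in the study of nodal domains, for instance
in~\cite{FLS26}. Lemma~\ref{l:borsuk} is the usual deleted product argument, and
Proposition~\ref{p:sigma} is a nonlinear version of~\cite[Thm.~40]{HP09}. We
prove all of these statements below.

\paragraph{Organization.}
Section~\ref{s:rep} constructs the sphere of eigenvectors and collects the
topological tools. Section~\ref{s:main} completes the proof of
Theorem~\ref{t:main}. Appendix~\ref{a:eta} is not needed for the theorem. It
shows that Section~\ref{s:main} also yields the bound $\eta\le\sigma$ for the
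auxiliary parameter $\eta$ of~\cite{KT22}.

\section{Representations of graphs by spheres}\label{s:rep}

\subsection{The parameter $\mu$}

Throughout, $G=(V,E)$ is a finite simple graph, and maps between topological
spaces are continuous. A set $U\subseteq V$ is \emph{connected} if it is nonempty
and the induced subgraph $G[U]$ is connected. For $y\in\R^V$ we put
$\supp_+(y):=\{v:y_v>0\}$ and $\supp_-(y):=\supp_+(-y)$.

Let $\cS(G)$ be the vector space of symmetric matrices $A\in\R^{V\times V}$ with
$A_{uv}=0$ for all distinct nonadjacent $u,v$. Let $\cO(G)$ be its open subset
given by $A_{uv}<0$ for all $uv\in E$. We write $\lambda_2(A)$ for the second
smallest eigenvalue of $A$, counted with multiplicity, and call the corresponding
eigenvectors \emph{second eigenvectors}. If $G$ is connected and $A\in\cO(G)$,
then the least eigenvalue of $A$ is simple and has a strictly positive
eigenvector. This is the Perron--Frobenius theorem applied to $cI-A$ for
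large~$c$.

A matrix $M\in\cO(G)$ satisfies the \emph{Strong Arnold hypothesis} (SAH) if no
nonzero symmetric matrix $X$ with $MX=0$ vanishes on the diagonal and on all
edges of $G$. The number $\mu(G)$ is the largest value of $\dim\ker M$ over
the matrices $M\in\cO(G)$ that satisfy SAH and have exactly one negative
eigenvalue, counted with multiplicity.

\begin{lemma}[cf.~\cite{Hol95}]\label{l:simple}
Let $G$ be connected, let $A\in\cO(G)$, and suppose that $\lambda_2(A)$ is
simple. Then $\supp_+(y)$ is connected for every second eigenvector $y$ of $A$.
\end{lemma}

\begin{proof}
After subtracting a multiple of the identity, $\lambda_2(A)=0$. Let $p$ be a
positive eigenvector for the least eigenvalue. On $p^\perp$ the form $z^TAz$ is
nonnegative and vanishes only on the multiples of $y$. As $y\perp p$, the vector
$y$ has entries of both signs.

Suppose that $\supp_+(y)$ splits into two nonempty parts with no edge between
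them. Write $y=a+b-c$, where $a,b,c$ are nonnegative and their supports are the
two parts and $\supp_-(y)$, respectively. Then $a^TAb=0$, so $Ay=0$ gives
\[
a^TAa=a^TAc\le0\qquad\text{and}\qquad b^TAb=b^TAc\le0.
\]
Choose $t$ such that $z:=a-tb$ is orthogonal to $p$. Then
$z^TAz=a^TAa+t^2\,b^TAb\le0$, so $z$ is a multiple of $y$. But $z$ is nonzero and
vanishes on $\supp_-(y)\ne\emptyset$, a contradiction.
\end{proof}

\begin{lemma}\label{l:forms}
If $M\in\cO(G)$ satisfies SAH, then every quadratic form on $\ker M$ equals
$z\mapsto z^TNz$ for some $N\in\cS(G)$.
\end{lemma}

\begin{proof}
Let the $d$ columns of $Q$ form a basis of $\ker M$. We have to show that
$N\mapsto Q^TNQ$ maps $\cS(G)$ onto the symmetric $d\times d$ matrices. If it
does not, some symmetric $Y\ne0$ satisfies $0=\tr(YQ^TNQ)=\tr(QYQ^TN)$ for all
$N\in\cS(G)$. Then $X:=QYQ^T$ vanishes on the diagonal and on the edges. Since
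$X\ne0$ and $MX=0$, this contradicts SAH.
\end{proof}

\subsection{Valid spheres}

Van der Holst, Laurent and Schrijver~\cite{HLS95} call a subspace of $\R^V$ a
\emph{valid representation} if all its nonzero vectors have connected positive
support. We drop the linearity and keep only the central symmetry.

\begin{defn}[Valid sphere]
A \emph{valid $k$-sphere} of $G$ is a map $\varphi\colon S^k\to\R^V$ such that,
for every $x\in S^k$, we have $\varphi(-x)=-\varphi(x)$ and the set
$\supp_+(\varphi(x))$ is connected.
\end{defn}

\begin{prop}\label{p:mu}
If $\mu(G)=d\ge1$, then $G$ has a valid $(d-1)$-sphere.
\end{prop}

\begin{proof}
Let $M$ attain $\mu(G)$, and let $S\cong S^{d-1}$ be the unit sphere of
$\ker M$. Assume first that $G$ is connected.

By Lemma~\ref{l:forms}, restriction to $\ker M$ is a linear surjection from
$\cS(G)$ to the quadratic forms on $\ker M$. Fix a linear right inverse, and for
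$x\in S$ let $N_x\in\cS(G)$ be its value on the form
$z\mapsto\|z\|^2-2(x^Tz)^2$. Then $N_x$ is continuous in $x$, hence bounded, and
\[
N_{-x}=N_x,\qquad x^TN_xx=-1,\qquad
y^TN_xy=1\ \text{ for all $y\in S$ with $y\perp x$.}
\]

\begin{claim}\label{c:split}
For all sufficiently small $\eps>0$ and all $x\in S$, no second eigenvector of
$M+\eps N_x$ is orthogonal to $x$.
\end{claim}

\begin{proof}
Fix a vector $p$ with $p^TMp=-1$. On the plane with basis $p,x$, the quadratic
form of $M+\eps N_x$ has the matrix
\[
\begin{pmatrix}-1+O(\eps)&O(\eps)\\ O(\eps)&-\eps\end{pmatrix},
\]
with error terms uniform in $x$. Its determinant is $\eps+O(\eps^2)$, so it is
negative definite for small $\eps$. By the min--max principle,
\begin{equation}\label{e:neg}
\lambda_2(M+\eps N_x)<0\qquad\text{for all small $\eps>0$ and all $x\in S$.}
\end{equation}

If the claim fails, there are positive numbers $\eps_n\to0$, points $x_n\in S$
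and unit vectors $y_n\perp x_n$ such that
\[
(M+\eps_nN_{x_n})\,y_n=t_ny_n,\qquad\text{where }
t_n:=\lambda_2(M+\eps_nN_{x_n}).
\]
Pass to a subsequence with $x_n\to x$ and $y_n\to y$. Since
$t_n\to\lambda_2(M)=0$, we get $My=0$. Thus $y\in S$ and $y\perp x$. Multiplying
the eigenvalue equation by $y^T$ gives
\[
\eps_n\,y^TN_{x_n}y_n=t_n\,y^Ty_n .
\]
Both $y^TN_{x_n}y_n$ and $y^Ty_n$ tend to $1$. Hence $t_n>0$ for large $n$,
contrary to~\eqref{e:neg}.
\end{proof}

Fix $\eps$ as in Claim~\ref{c:split}, and so small that $M_x:=M+\eps N_x$ lies in
$\cO(G)$ for all $x\in S$. The eigenvalue $\lambda_2(M_x)$ is simple, because an
eigenspace of dimension at least two would contain a nonzero vector orthogonal to
$x$. So we may define
\[
\varphi(x):=\text{the unique unit second eigenvector $y$ of $M_x$ with $x^Ty>0$.}
\]
The set $\supp_+(\varphi(x))$ is connected by Lemma~\ref{l:simple}, and
$\varphi(-x)=-\varphi(x)$ because $M_{-x}=M_x$. If $x_n\to x$, then every
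accumulation point $y$ of the sequence $\varphi(x_n)$ is a unit second
eigenvector of $M_x$ with $x^Ty\ge0$, so it equals $\varphi(x)$. Hence $\varphi$
is continuous, and it is a valid $(d-1)$-sphere.

Now let $G$ be disconnected. If $d=1$, take $\varphi(\pm1):=\pm(e_u-e_v)$ for two
distinct standard basis vectors. If $d\ge2$, split $M$ into the diagonal blocks
given by the components of $G$. Only one block is singular, since nonzero null
vectors $a,b$ supported in different components would violate SAH through
$X=ab^T+ba^T$. Zero is a multiple eigenvalue of this block, so by
Perron--Frobenius the block also carries the negative eigenvalue of $M$. It
inherits SAH, as one sees by extending $X$ by zeros. We apply the construction
above to this block and extend $\varphi$ by zeros.
\end{proof}

\subsection{Topological preliminaries}\label{ss:top}

\paragraph{Degree.}
Homology is taken over $\Z_2$. Let $B$ be a closed $k$-ball. A map
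$\psi\colon(B,\partial B)\to(\R^k,\R^k\setminus\{0\})$ has \emph{even degree} if it
induces the zero map on $H_k$, and \emph{odd degree} otherwise. For $k\ge1$ this
is the parity of the degree of $\psi/\|\psi\|\colon\partial B\to S^{k-1}$. For
$k=0$ the degree is always odd. We use two standard facts.
\begin{enumerate}[(T1)]
\item \emph{Borsuk's theorem}~\cite[Prop.~2B.6]{Hat02}. If $\partial B=S^{k-1}$ and
$\psi(-x)=-\psi(x)$ on $S^{k-1}$, then $\psi$ has odd degree.
\item \emph{Equivariant cellular approximation}~\cite[Sec.~II.2]{tD87}. Let $X,Y$
be CW-complexes with involutions that permute the cells freely. Then every
equivariant map $X\to Y$ is homotopic to an equivariant map that sends the
$i$-skeleton $X^{(i)}$ into $Y^{(i)}$ for all $i$.
\end{enumerate}

\paragraph{Even maps.}
Two closed cells of a finite CW-complex $\cC$ are \emph{nonadjacent} if they lie
in disjoint subcomplexes. A map $f\colon\cC\to\R^k$ is \emph{even} if, for all
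nonadjacent cells $\vartheta$ and $\tau$,
\begin{enumerate}[(E1)]
\item $f(\vartheta)\cap f(\tau)=\emptyset$ when $\dim\vartheta+\dim\tau<k$, and
\item the intersection number of $f(\vartheta)$ and $f(\tau)$ is even when
$\dim\vartheta+\dim\tau=k$.
\end{enumerate}
As usual, the intersection number is, up to sign, the degree of
$(a,b)\mapsto f(a)-f(b)$ on the $k$-ball that parametrizes the cell
$\vartheta\times\tau$. By (E1), this map has no zero on the boundary of the ball.
When the two cells cross transversally, (E2) says that the number of crossings is
even.

\begin{lemma}\label{l:borsuk}
Let $\cC$ be a finite CW-complex. Suppose there is a map $g\colon S^k\to\cC$ such
that $g(x)$ and $g(-x)$ lie in disjoint subcomplexes for every $x$. Then $\cC$ has
no even map into $\R^k$.
\end{lemma}

\begin{proof}
Let $\cD\subseteq\cC\times\cC$ be the \emph{deleted product}, the subcomplex formed
by the products of nonadjacent cells. Exchanging the factors permutes its cells
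freely, and $x\mapsto(g(x),g(-x))$ is an equivariant map $S^k\to\cD$. Give $S^k$
the cell structure with two hemispheres in each dimension, and let $B$ be one of
its two $k$-cells. By (T2), there is an equivariant map $h\colon S^k\to\cD^{(k)}$
with $h(S^{k-1})\subseteq\cD^{(k-1)}$.

Suppose that $f\colon\cC\to\R^k$ is even, and put $F(a,b):=f(a)-f(b)$. By (E1) we
have maps of pairs
\[
(B,S^{k-1})\xrightarrow{\ h\ }(\cD^{(k)},\cD^{(k-1)})
\xrightarrow{\ F\ }(\R^k,\R^k\setminus\{0\}).
\]
The group $H_k(\cD^{(k)},\cD^{(k-1)})$ is generated by the $k$-cells of $\cD$, and
(E2) says that $F_*$ vanishes on each of them. So $F\circ h$ has even degree. This
contradicts (T1), since $F(h(-x))=-F(h(x))$.
\end{proof}

\section{On the inequality $\mu(G)\le\sigma(G)$}\label{s:main}

It remains to turn a valid sphere into a lower bound on $\sigma$.

\begin{prop}\label{p:sigma}
If $G$ has a valid $k$-sphere, then $\sigma(G)\ge k+1$.
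\end{prop}

\begin{proof}
Let $\varphi$ be a valid $k$-sphere. We construct a finite CW-complex $\cC$ with
$1$-skeleton $G$ and a map $g\colon S^k\to\cC$ as in Lemma~\ref{l:borsuk}. This
suffices: the lemma, applied to the restrictions of $g$ to the spheres
$S^j\subseteq S^k$, shows that $\cC$ has no even map into $\R^j$ for any $j\le k$.

\paragraph{The complex.}
Let $\cK$ be the simplicial complex with one vertex $[U]$ for each connected set
$U\subseteq V$, whose simplices are the chains under inclusion. Define a cellular
map $r\colon\cK^{(1)}\to G$ as follows. Send each vertex $[U]$ to an arbitrary
vertex of $U$. Send the edge given by $U\subset U'$ to a path in $G[U']$ between
the images of its ends; the path may be constant.

Glue $\cK$ to $G$ along $r$. Let $\cC$ be the resulting CW-complex and
$q\colon\cK\to\cC$ the natural map. The cells of $\cC$ are those of $G$ together
with the simplices of $\cK$ of dimension at least two, so $\cC^{(1)}=G$.

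For $W\subseteq V$, let $\cK_W\subseteq\cK$ be the subcomplex spanned by the
connected subsets of $W$. Since $r(\cK_W^{(1)})\subseteq G[W]$, the set
$\cC_W:=G[W]\cup q(\cK_W)$ is a subcomplex of $\cC$. Its cells are those of $G[W]$
and the simplices of $\cK_W$ of dimension at least two. Hence $\cC_W$ and
$\cC_{W'}$ are disjoint whenever $W$ and $W'$ are.

\paragraph{The map.}
For $y\in\R^V$ and a connected set $U$, let $w_U(y)$ be the length of the
(possibly empty) interval of those $t>0$ for which $\{v:y_v>t\}=U$. Explicitly,
\[
w_U(y)=\max\Bigl\{0,\ \min_{u\in U}y_u-\max\bigl(\{0\}\cup\{y_v:v\notin U\}\bigr)\Bigr\},
\]
so $w_U$ is continuous. The sets $U$ with $w_U(y)>0$ are superlevel sets of $y$,
and therefore form a chain of subsets of $\supp_+(y)$. If $\supp_+(y)$ is
connected, then it belongs to this chain, so the weights are not all zero.
Consequently
\[
g(x):=q\left(\frac{\sum_U w_U(\varphi(x))\,[U]}{\sum_U w_U(\varphi(x))}\right),
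\]
with both sums over the connected sets $U$, defines a map $g\colon S^k\to\cC$
with $g(x)\in\cC_{\supp_+(\varphi(x))}$. Since $\varphi(-x)=-\varphi(x)$, the point
$g(-x)$ lies in $\cC_{\supp_-(\varphi(x))}$. These two subcomplexes are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume that $\mu(G)\ge1$. By Proposition~\ref{p:mu}, the graph $G$ has a
valid $(\mu(G)-1)$-sphere, and Proposition~\ref{p:sigma} gives
$\sigma(G)\ge\mu(G)$.
\end{proof}

\appendix

\section{On the inequality $\eta(G)\le\sigma(G)$}\label{a:eta}

The proof in~\cite{KT22} passes through a parameter $\eta$ with
$\mu\le\eta\le\sigma$, which is also used there to separate $\mu$ from $\sigma$.
Our proof bypasses $\eta$, but Proposition~\ref{p:sigma} recovers the bound
$\eta\le\sigma$ as well.

Write $\supp(x):=\supp_+(x)\cup\supp_-(x)$. A \emph{semivalid representation} of a
connected graph $G$ is a subspace $L\subseteq\R^V$ in which every nonzero vector
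$x$ has entries of both signs, and either $\supp_+(x)$ is connected or $x$ is
\emph{broken} in the following way:
\begin{enumerate}[(i)]
\item $\supp_+(x)$ has two components, $\supp_-(x)$ is connected, and no edge joins
two of these three sets;
\item a vertex outside $\supp(x)$ with a neighbor in one of the three sets has a
neighbor in each of them.
\end{enumerate}
The definition in~\cite{KT22} also forbids broken vectors of minimal support,
which we will not use. For connected $G$, the number $\eta(G)$ is the largest
dimension of a semivalid representation. For disconnected $G$ it is the maximum
over the components, or $1$ if there are no edges. Valid spheres of components
extend by zeros, and every graph with at least two vertices has a valid
$0$-sphere. So $\eta\le\sigma$ follows from Proposition~\ref{p:sigma} and the next
statement.

\begin{prop}
If a connected graph $G$ has a semivalid representation $L$ of dimension $d\ge1$,
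then it has a valid $(d-1)$-sphere.
\end{prop}

There is no matrix to perturb here, so we borrow the repair used in~\cite{KT22}.
Near a broken vector we add a connecting vertex to the positive support, and near
the opposite vector we avoid that vertex.

\begin{proof}
Let $S$ be the unit sphere of $L$. Write $a\preceq b$ if
$\supp_+(a)\subseteq\supp_+(b)$ and $\supp_-(a)\subseteq\supp_-(b)$. Partition $S$
into \emph{classes} of vectors with the same sign pattern, and use $\preceq$ and
the notation for supports for classes too. Let $\cB$ be the set of broken classes.
By (i), $\cB\cap-\cB=\emptyset$.

\begin{claim}\label{c:below}
If $a,b\in S$, $a\preceq b$ and $b$ is broken, then $\supp_-(a)=\supp_-(b)$, and
$\supp_+(a)$ is either $\supp_+(b)$ or one of its components.
\end{claim}

\begin{proof}
For all but finitely many $t$, the vector $a-tb\in L$ has the same support as $b$.
By (i), its positive and negative supports have at most three components in total.
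So it has constant sign on each of the three components of $\supp(b)$. Hence
$a_v/b_v$ is constant on each of them. The claim follows, as $a$ has entries of
both signs.
\end{proof}

In particular, distinct classes in $\cB\cup-\cB$ are incomparable. For such a class
$\beta$, consider the nonempty closed set $Z_\beta:=\{x\in S:\beta\not\preceq x\}$
and the open set
\[
O_\beta:=\{x\in S:2\dist(x,\beta)<\dist(x,Z_\beta)\}.
\]
Let $A_\beta$ be the closed set defined by the corresponding weak inequality, and
note that $A_{-\beta}=-A_\beta$. These sets have three properties.
\begin{enumerate}[(a)]
\item We have $\beta\subseteq O_\beta$, and $\beta\preceq x$ for all $x\in O_\beta$.
\item If $\beta\in\cB$ and $x\in A_\beta$, then $\supp_-(\beta)\subseteq\supp_-(x)$.
This is clear if $\beta\preceq x$. Otherwise $x\in\overline\beta$, so
$x\preceq\beta$ and Claim~\ref{c:below} applies.
\item If $\beta\ne\gamma$ and $x\in A_\beta\cap A_\gamma$, then $x\notin O_\beta$; if
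moreover $\beta,\gamma\in\cB$, then $\supp_-(\beta)=\supp_-(\gamma)$. To see this,
note that $\gamma\subseteq Z_\beta$ and $\beta\subseteq Z_\gamma$ give
$4\dist(x,\beta)\le2\dist(x,\gamma)\le\dist(x,\beta)$. So
$x\in\overline\beta\cap\overline\gamma\subseteq Z_\beta$, and the second assertion
follows from Claim~\ref{c:below}.
\end{enumerate}

For each $\beta\in\cB$ choose a vertex $v_\beta\notin\supp(\beta)$ with a neighbor in
$\supp(\beta)$; it exists because $G$ is connected. By (c), the following
definition is unambiguous:
\[
W(x):=\begin{cases}
\supp_+(x)\cup\{v_\beta\}&\text{if $x\in O_\beta$ for some $\beta\in\cB$,}\\
\supp_-(\beta)&\text{if $-x\in A_\beta$ for some $\beta\in\cB$,}\\
\supp_+(x)&\text{otherwise.}
\end{cases}
\]
Each $W(x)$ is connected. In the first case, either $x\in\beta$ and (ii) applies,
or $\supp_+(x)$ is connected by incomparability and contains a neighbor of
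$v_\beta$. In the second case we use (i), and in the third case $x$ is not broken
by~(a).

The sets $W(x)$ and $W(-x)$ are disjoint. If $x\in O_\beta$ with $\beta\in\cB$, then
$W(-x)=\supp_-(\beta)\subseteq\supp_-(x)\setminus\{v_\beta\}$, and the case
$-x\in O_\beta$ is symmetric. In all other cases $W(\pm x)\subseteq\supp_\pm(x)$
by~(b).

Finally, $\Omega_v:=\{x\in S:v\in W(x)\}$ is open for every $v\in V$. By (b) and (c),
it arises from $\{x\in S:x_v>0\}$ by removing the closed sets $-A_\beta$ with
$v\notin\supp_-(\beta)$ and adding the open sets $O_\beta$ with $v_\beta=v$, where
$\beta\in\cB$. Therefore
\[
\varphi(x)_v:=\dist(x,S\setminus\Omega_v)-\dist(-x,S\setminus\Omega_v)
\]
defines a map with $\varphi(-x)=-\varphi(x)$ and $\supp_+(\varphi(x))=W(x)$. This is
a valid $(d-1)$-sphere.
\end{proof}

\end{document}
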